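# Interleaving and Fréchet Distances for Partially Ordered Merge Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beurskens, Ophelders, Speckmann and Verbeek proved that the monotone interleaving distance between merge trees with totally ordered layers is a Fréchet distance between 1D curves, and is therefore computable in polynomial time. They asked what remains tractable when the layers are only partially ordered. We answer this question for both natural readings of a partial order.

If missing relations are unknown, the distance is the smallest Fréchet distance over exponentially many curves. We compute it exactly in polynomial time whenever one tree has layers of bounded width and the other has vertices of bounded width. For example, the second tree may be any unordered binary tree. For a hereditary class of layer orders, the problem is polynomial if the width is bounded and NP-hard otherwise.

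If missing relations are absent, the interleaving must preserve the partial orders themselves. We show that a single totally ordered tree then suffices for a polynomial-time algorithm. The problem becomes NP-hard once each layer of both trees may contain one exceptional point.

## 1 Introduction

A merge tree records how the components of the sublevel sets of a function appear and join. The standard way to compare two merge trees is the interleaving distance [15], which is NP-hard to compute [1]. Beurskens, Ophelders, Speckmann and Verbeek [3] showed that order changes this picture. Suppose that every layer (level set) of both trees is totally ordered, and that interleavings must respect these orders. The resulting *monotone interleaving distance* equals the Fréchet distance between two 1D curves, and can be computed in near-quadratic time.

A total order is a strong requirement. The motivating data in [3] are the bars of a braided river. Two bars far apart along the river have an evident order, but two nearby bars may not. The first open problem in [3] asks which variants between the ordered and the unordered case are tractable, and proposes partial orders on the layers.

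A missing relation can be read in two ways. It may be *unknown*, in which case we look for total orders that extend the given ones and make the trees as similar as possible. We call the result the *completion distance* $d_C$. Alternatively, it may be *absent*, in which case we keep the definition of [3] and ask for maps that preserve the partial orders. We keep the notation $d_{MI}$ for this distance. On totally ordered trees, both are the distance of [3].

**Contributions.** The *width* of a tree is the size of the largest antichain in any layer. Its *sibling width* is the size of the largest antichain among the children of any vertex. For trees with $n$ vertices in total, we prove the following.

- If one tree has width $w$ and the other has sibling width $w'$, then $d_C$ can be computed exactly in $n^{3w+w'+O(1)}$ time (Theorem 9). If every root-to-leaf path passes a bounded number of incomparable branches, near-quadratic time suffices (Proposition 14).
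- Width is the exact boundary for $d_C$. The problem is NP-hard for every hereditary class of layer orders of unbounded width, and it is W[2]-hard parameterised by width (Theorem 18, Corollary 19).
- If one tree is totally ordered, then $d_{MI}$ can be computed in polynomial time, whatever the partial orders on the other tree (Theorem 15).
- Approximating $d_{MI}$ within a factor below 2 is NP-hard even if every layer is totally ordered apart from one point. The same holds if every point is incomparable to at most 11 others (Theorem 20).

Section 2 recalls the ordered setting, and Section 3 introduces partially ordered merge trees. Sections 4 and 5 give the algorithms for $d_C$ and $d_{MI}$. Section 6 contains the lower bounds.

**Related work.** For totally ordered trees, progress on the Fréchet distance [2] carries over directly. Recent work shaves logarithmic factors [7] or gives faster approximations [12, 13]. All of it needs both curves to be given.

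For unordered trees, Touli and Wang [16] gave a fixed-parameter algorithm for the interleaving distance, based on a single map. We use their single-map view throughout. Dynamic programming over forests also goes back to the alignment of trees by Jiang, Wang and Zhang [14]. Dendrograms with partially ordered layers appear in the work of Carlsson et al. [6].

Closest to the completion distance is the work of Buchin, Handzsuj and Kißler [5], who minimise the Fréchet distance over the linear extensions of two partially ordered point sets. Their algorithm enumerates the ideals of the entire order, which is too slow here. For instance, a path with short unordered side edges at disjoint heights has width 2, but its leaves are pairwise incomparable. Our algorithm enumerates ideals only within single layers.

## 2 Preliminaries

**Merge trees.** A *merge tree* $(T,f)$ is a finite rooted tree, viewed as a topological space, with a continuous height function that strictly increases towards the root. The root has height $\infty$ and a single child. The *layer* at height $h$ is $f^{-1}(h)$.

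We write $x|^h$ for the ancestor of $x$ at height $h$, and $x^\delta$ for $x|^{f(x)+\delta}$. The height of the lowest common ancestor of $x$ and $x'$ is $\lambda(x,x')$. The *branch* $B_c$ of a non-root vertex $c$ consists of $c$, its descendants, and the open edge to its parent. The height of its lowest leaf is $\mathrm{low}(c)$. We denote the second tree by $(T',f')$, with $\lambda'$ defined likewise.

**Interleavings.** A *$\delta$-shift map* raises all heights by exactly $\delta$ and is continuous, or equivalently, preserves ancestry. A *$\delta$-interleaving* is a pair of $\delta$-shift maps $\alpha\colon T\to T'$ and $\beta\colon T'\to T$ with $\beta(\alpha(x))=x^{2\delta}$ and $\alpha(\beta(y))=y^{2\delta}$.

A family of orders on the layers is *consistent* if $x\le x'$ implies $x|^h\le x'|^h$ for every greater height $h$. A shift map is *monotone* if it preserves the order in every layer. An interleaving is monotone if both its maps are. By consistency, a monotone $\delta$-interleaving yields one for every larger $\delta$.

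An *ordered merge tree* has a consistent family of total orders. This amounts to ordering the children of every vertex, which also orders the leaves. Recording the height along the in-order walk gives the *induced curve* of the tree.

**Theorem 1** (Beurskens et al. [3]). *For ordered merge trees with induced curves $P$ and $Q$, the least $\delta$ that admits a monotone $\delta$-interleaving is the Fréchet distance $d_F(P,Q)$. It can be computed in $\tilde O(n^2)$ time.*

**Good maps.** We state the good maps of [16] in terms of leaves. Let $\alpha$ send each leaf $\ell$ of $T$ to a point of $T'$ at height $f(\ell)+\delta$. It is *$\delta$-good* if

- **(G1)** $|\lambda(\ell,\ell')-\lambda'(\alpha(\ell),\alpha(\ell'))|\le\delta$ for all leaves $\ell,\ell'$ of $T$, and
- **(G2)** for every leaf $z$ of $T'$, some leaf $\ell$ satisfies $\lambda'(\alpha(\ell),z)\le f'(z)+2\delta$.

The bound $\lambda'\le\lambda+\delta$ says exactly that $\alpha(\ell|^h)=\alpha(\ell)|^{h+\delta}$ extends $\alpha$ to a shift map. We identify $\alpha$ with this extension. The bound $\lambda\le\lambda'+\delta$ then says that $\alpha(x)=\alpha(x')$ implies $x^{2\delta}=x'^{2\delta}$. Condition (G2) says that the image of $\alpha$ contains $y^{2\delta}$ for every $y\in T'$. In particular, the first map of every $\delta$-interleaving is $\delta$-good.

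For ordered trees, $\alpha$ is monotone if and only if

- **(G3)** whenever $\alpha(\ell)$ and $\alpha(\ell')$ lie in the branches of two different children of one vertex, these children are in the same order as $\ell$ and $\ell'$.

The next lemma is implicit in [3]. We include a short proof, since we need that $\alpha$ stays unchanged.

**Lemma 2.** *Every monotone $\delta$-good map $\alpha$ between ordered merge trees is the first map of a monotone $\delta$-interleaving.*

*Proof.* We give each $y\in T'$ a *witness* leaf $\omega(y)$ of $T$, and set $\beta(y)=\omega(y)|^{f'(y)+\delta}$.

If $y$ is in the image of $\alpha$, take any leaf that is mapped to a descendant of $y$. By (G1), $\beta(y)$ does not depend on the choice. Hence $\beta(\alpha(x))=x^{2\delta}$.

Otherwise, let $p$ be the lowest ancestor of $y$ in the image. If no leaf is mapped strictly below $p$, take the first leaf mapped to $p$. If some leaf is, then $p$ is a vertex, and $y$ lies in a branch $B_c$ of $p$ that misses the image. Take the last leaf mapped into a branch of $p$ before $B_c$. If there is none, take the first leaf mapped strictly below $p$.

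In each case $\alpha(\omega(y))$ is a descendant of $p$, and $f'(p)\le f'(y)+2\delta$ by (G2). So $\beta(y)$ is defined and $\alpha(\beta(y))=y^{2\delta}$. The witness of $y$ is also a valid witness for every ancestor of $y$, so $\beta$ is a shift map.

For monotonicity, let $y<y'$ lie in one layer, in the branches of children $c<c'$ of a vertex $v$. If no leaf is mapped strictly below $v$, then $\omega(y)=\omega(y')$. Otherwise, let $\ell_1<\dots<\ell_r$ be the leaves mapped strictly below $v$. By (G3) they are sorted by branch. Suppose that $i$ of them are mapped into branches up to and including $B_c$. The witnesses in a branch that meets the image are mapped into that branch. Together with the rule for the other branches, this gives $\omega(y)\le\ell_{\max(i,1)}\le\omega(y')$. Thus $\beta(y)\le\beta(y')$. ∎

## 3 Partially Ordered Merge Trees

### 3.1 Two distances

**Definition 3.** A *partially ordered merge tree* is a merge tree with a consistent family of partial orders on its layers. A *completion* is an ordered merge tree on the same tree whose orders contain the given ones.

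For two leaves $\ell$ and $\ell'$, the heights $h$ with $\ell|^h\le\ell'|^h$ form a half-line, which we assume to be closed. The endpoints of these half-lines are part of the input. The layers immediately below a vertex $v$ all induce the same partial order on the children of $v$. We call it the *sibling order* $\prec_v$. An *ideal* of a partial order is a downward closed subset.

**Definition 4.** The distance $d_{MI}(T,T')$ is the infimum of all $\delta$ that admit a monotone $\delta$-interleaving. The *completion distance* $d_C(T,T')$ is the minimum of $d_{MI}$ over all completions of $T$ and $T'$.

The distance $d_{MI}$ satisfies the triangle inequality, and is the usual interleaving distance when all layers are antichains. The distance $d_C$ does not satisfy the triangle inequality, since a tree is at distance 0 from each of its completions. It does retain the connection to curves. By Theorem 1,
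$$d_C(T,T')=\min_{P,Q}\ d_F(P,Q),$$
where $P$ and $Q$ range over the curves induced by completions of $T$ and $T'$.

**Lemma 5.** *The completions correspond to the choices of a linear extension of $\prec_v$ at every vertex $v$.*

*Proof.* A completion extends the orders immediately below $v$, so it extends $\prec_v$. Conversely, let $x<x'$ have lowest common ancestor $v$. By consistency, their ancestors immediately below $v$ are in the same order. So every choice of linear extensions puts $x$ before $x'$. ∎

### 3.2 Arrangements

Let $U$ be a set of leaves. At every vertex $v$, choose a linear extension of $\prec_v$ on the children whose branches meet $U$. We call the resulting order on $U$ an *arrangement*. Equivalently, an arrangement is a total order on $U$ such that

- **(A1)** the leaves of $U$ below any vertex are consecutive, and
- **(A2)** if $c\prec_v c'$, then the leaves of $U$ in $B_c$ precede those in $B_{c'}$.

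The *ends* of an arrangement are its first and last leaf. The restriction of an arrangement to a subset is again an arrangement. The arrangements of all leaves correspond to the completions.

**Lemma 6.** *Given $U$ and a list of demands of the form "$\ell$ precedes $\ell'$", we can decide in polynomial time whether some arrangement of $U$ meets all demands.*

*Proof.* A demand constrains only two children of the lowest common ancestor of its leaves. It suffices to test, at every vertex, whether the demands and the sibling order together are acyclic. ∎

The next two lemmas show that we can replace part of an arrangement while knowing only its ends. This keeps the number of states in our algorithm small.

**Lemma 7.** *Let $\sigma$ be an arrangement of $W_1\sqcup W_2$ in which $W_1$ precedes $W_2$. For $i=1,2$, let $\tau_i$ be an arrangement of $W_i$ with the same ends as $\sigma|_{W_i}$. Then the concatenation $\tau_1\tau_2$ is an arrangement.*

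*Proof.* Two leaves from different parts are ordered as in $\sigma$, so (A2) holds. For (A1), we need only consider a vertex with leaves in both parts. These leaves are consecutive in $\sigma$, so they include the last leaf of $W_1$ and the first leaf of $W_2$. They therefore form a suffix of $\tau_1$ and a prefix of $\tau_2$. ∎

**Lemma 8.** *Let $\sigma$ be an arrangement of $U$ with ends $(a,b)$, and let $\emptyset\ne W\subseteq U$. Every arrangement $\tau$ of $W$ with the same ends as $\sigma|_W$ extends to an arrangement of $U$ with ends $(a,b)$.*

*Proof.* A linear extension of an induced suborder always extends to a linear extension of the whole order. So at each vertex $v$ we can extend the order chosen by $\tau$ to all children whose branches meet $U$.

Suppose that $a$ lies in the branch of a child $c$ of $v$. The leaves of $U$ in $B_c$ form a prefix of $\sigma$, so $c$ is minimal among these children. We move $c$ to the front. If $B_c$ meets $W$, then it contains the first leaf of $\sigma|_W$, which is the first leaf of $\tau$. Hence the move does not alter $\tau$.

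Symmetrically, we move the child towards $b$ to the back. If the two children coincide, no other branch of $v$ meets $U$, so the moves do not conflict. The resulting arrangement has ends $(a,b)$. ∎

## 4 Computing the Completion Distance

This section proves our main theorem.

**Theorem 9.** *If $T$ has width $w$ and $T'$ has sibling width $w'$, then $d_C(T,T')$ can be computed exactly in $n^{3w+w'+O(1)}$ time.*

Fix $\delta\ge0$. By Theorem 1 and Lemma 2, $d_C\le\delta$ if and only if some pair of completions admits a monotone $\delta$-good map. We build such a map from the bottom of $T'$ upwards. We first give rules that combine partial maps, and then show that few partial maps are relevant.

### 4.1 Combining placements

Let $C$ be a nonempty set of siblings in $T'$, and let $U$ be a nonempty set of leaves of $T$. A *placement* of $U$ in $C$ consists of

- an arrangement of $U$;
- linear extensions of the sibling order on $C$ and of all sibling orders inside the branches of $C$;
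- a map from $U$ into these branches that raises heights by $\delta$.

The map must satisfy (G1) and (G3) for all pairs in $U$, and (G2) for all leaves of $T'$ in these branches.

We write $[C,U,a,b]$ for the statement that there is a placement whose arrangement has ends $(a,b)$. Let $r$ be the child of the root of $T'$, and let $L$ be the set of all leaves of $T$. Then $d_C\le\delta$ if and only if $[\{r\},L,a,b]$ holds for some $a$ and $b$.

**Edge rule.** Let $u$ be a vertex of $T'$ with parent $p$. Let $U$ consist of leaves with $f(\ell)+\delta<f'(p)$, and put $W=\{\ell\in U: f(\ell)+\delta<f'(u)\}$. Suppose that
$$\lambda(\ell,\ell')\le\max(f(\ell),f(\ell'))+2\delta\qquad\text{for all }\ell\in U\setminus W,\ \ell'\in U.\tag{1}$$
We derive $[\{u\},U,a,b]$ in either of the following cases.

- **(E1)** The set $W$ is empty, $\min_{\ell\in U}f(\ell)\le\mathrm{low}(u)+\delta$, and some arrangement of $U$ has ends $(a,b)$.
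- **(E2)** We have derived $[C,W,a',b']$, where $C$ is the set of all children of $u$. Moreover, some arrangement of $U$ has ends $(a,b)$, and its restriction to $W$ has ends $(a',b')$.

**Vertex rule.** Call a child $c$ of $u$ *shallow* if $f'(u)-\mathrm{low}(c)\le2\delta$. Let $C$ be an ideal of $\prec_u$ with at least two elements, let $c$ be maximal in $C$, and put $D=C\setminus\{c\}$. We derive $[C,W,a,b]$ in any of the following cases.

- **(V1)** We have derived $[D,W,a,b]$, and $c$ is shallow.
- **(V2)** We have derived $[\{c\},W,a,b]$, and all members of $D$ are shallow.
- **(V3)** We have derived $[D,W_1,a,b']$ and $[\{c\},W_2,a',b]$, where $W=W_1\sqcup W_2$. All $\ell_1\in W_1$ and $\ell_2\in W_2$ satisfy $|\lambda(\ell_1,\ell_2)-f'(u)|\le\delta$. Moreover, some arrangement of $W$ lists $W_1$ from $a$ to $b'$, followed by $W_2$ from $a'$ to $b$.

By Lemma 6, each application of a rule can be checked in polynomial time.

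**Lemma 10.** *Every derived statement is true.*

*Proof.* We use induction on the derivation. In the edge rule, map each $\ell\in U\setminus W$ to the ancestor of $u$ at height $f(\ell)+\delta$. For any $\ell'\in U$, one of the images of $\ell$ and $\ell'$ is then an ancestor of the other. So (G3) is vacuous for this pair, and $\lambda'=\max(f(\ell),f(\ell'))+\delta$. Hence (G1) for this pair is equivalent to (1).

In case (E1), the inequality on $\mathrm{low}(u)$ is (G2), and we order the vertices in $B_u$ arbitrarily. In case (E2), we keep the placement of $W$, which provides (G2). We extend its arrangement to $U$ by Lemma 8.

In the vertex rule, put $c$ after $D$. This gives a linear extension because $c$ is maximal. A shallow branch that receives no leaf satisfies (G2), since any mapped leaf meets it at $u$. This settles (V1) and (V2).

In case (V3), combine the two maps and concatenate the two arrangements, using Lemma 7. The images of $\ell_1\in W_1$ and $\ell_2\in W_2$ have lowest common ancestor $u$. So such pairs satisfy (G1) by assumption, and (G3) by construction. ∎

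### 4.2 Restricting to segments

For a non-root vertex $u$ of $T'$, put $h_u=f'(u)-\delta$. Choose $h_u^-<h_u$ such that $T$ has no vertex with height in $[h_u^-,h_u)$.

A *window* of $u$ is the set of all points of $T$ at height $h_u^-$ below one point at height $h_u+2\delta$. It carries the partial order of its layer. For ideals $I_1\subseteq I_2$ of a window, we call the set of leaves below $I_2\setminus I_1$ a *$u$-segment*.

Our algorithm applies the rules bottom-up, and at each vertex in order of increasing $|C|$. It restricts them as follows.

- For a set $C$ of children of a non-root vertex $u$, it considers only statements about $u$-segments.
- In (V3), it takes for $W_1$ and $W_2$ the leaves below $I_2\setminus I_1$ and $I_3\setminus I_2$, where $I_1\subseteq I_2\subseteq I_3$ are ideals of one window.
- For $\{r\}$, it considers only the set $L$.

To see that this suffices, fix completions and a monotone $\delta$-good map $\alpha$. For a set $C$ of siblings, let $W(C)$ be the set of leaves mapped into their branches.

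**Lemma 11.** *Let $C_1$ and $C_2$ be adjacent runs of consecutive children of a non-root vertex $u$, with $C_1$ first. If $W(C_1)$ is nonempty, it is a $u$-segment, and likewise for $W(C_2)$. If both are nonempty, they arise from three nested ideals of one window.*

*Proof.* A leaf mapped strictly below $u$ has height less than $h_u$, so it has an ancestor at height $h_u^-$. The leaf and this ancestor are mapped into the same branch of $u$. Thus $W(C_i)$ is the set of leaves below $S_i$, where $S_i$ consists of the points at height $h_u^-$ that are mapped into the branches of $C_i$.

The ancestors at height $h_u$ of the points in $S_1\cup S_2$ are all mapped to $u$. By (G1) they share their ancestor at height $h_u+2\delta$. So $S_1\cup S_2$ lies in one window.

Since $\alpha$ is monotone, $S_1$ and $S_2$ are adjacent intervals in the completed order of this window. Every prefix of the completed order is an ideal of the partial order. ∎

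**Lemma 12.** *If $d_C(T,T')\le\delta$, the algorithm derives $[\{r\},L,a,b]$ for some $a$ and $b$.*

*Proof.* Let $C$ be a single vertex, or a prefix of the completed order on the children of a vertex. Suppose that $W(C)$ is nonempty, with ends $(a,b)$ in the completion of $T$. We show by induction that the algorithm derives $[C,W(C),a,b]$. Lemma 11 shows that it considers all the sets and splits that we use. Restrictions of the completion provide all arrangements required by the rules.

Let $C=\{u\}$ and $U=W(C)$. Condition (1) follows from (G1). If some leaf is mapped strictly below $u$, then (E2) applies. Otherwise, the lowest point of the image in $B_u$ is an ancestor of $u$ at height $\min_{\ell\in U}f(\ell)+\delta$. Then (G2) for the lowest leaf of $B_u$ gives the inequality in (E1).

Now let $C$ be a longer prefix, with last element $c$ and $D=C\setminus\{c\}$. By (G2), every child whose branch receives no leaf is shallow. So (V1) applies if $W(\{c\})$ is empty, and (V2) applies if $W(D)$ is empty. Otherwise (V3) applies, by (G1) and (G3). ∎

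Each vertex has at most $n$ windows, and the ideals of a partial order can be listed in polynomial time each. Lemmas 10 and 12 therefore give the following.

**Corollary 13.** *Suppose that every window has at most $A$ ideals, and every sibling order of $T'$ has at most $A'$ ideals. Then we can decide whether $d_C(T,T')\le\delta$ in $A^3A'n^{O(1)}$ time.*

*Proof of Theorem 9.* By Dilworth's theorem, a window is a union of at most $w$ chains. An ideal is determined by the size of its intersection with each chain, so $A\le n^w$. Likewise $A'\le n^{w'}$.

The value $d_C$ is a Fréchet distance between two 1D curves. Hence it has the form $|h-h'|$ or $|h-h'|/2$ for two vertex heights $h$ and $h'$ [2]. Here we replace $\infty$ by a common, sufficiently large height. We binary search over these $O(n^2)$ values. ∎

The proofs are constructive, so the algorithm also yields optimal completions. Corollary 13 has a further consequence. If every point in a layer is incomparable to at most $k$ others, then $A,A'\le n2^k$, since ideals correspond to antichains. The running time is then $16^kn^{O(1)}$.

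### 4.3 Near-quadratic time for small disorder

Say that a tree has *disorder* at most $k$ if, for every root-to-leaf path, at most $k$ vertices are incomparable to a sibling on that path. Ordered trees have disorder 0. For small disorder we can keep the bound of Theorem 1, by propagating reachability in a product of acyclic graphs as in [5, 11].

**Proposition 14.** *For trees of disorder at most $k$, we can compute $d_C$ in $2^{O(k)}n^2\log n$ time.*

*Proof.* Describe the state of an in-order walk by its current vertex and the set of edges it has used. While the walk traverses an edge, this set is determined by the edge, the direction, and which of the at most $k$ incomparable branches along its root path were visited. The walks of all completions are therefore the source-to-sink paths of an acyclic graph with at most $2^{k+1}n$ arcs.

Run the free-space propagation of Alt and Godau [2] on all pairs of arcs of the two graphs, in topological order. For a node of one graph and an arc of the other, the reachable points form a suffix of the free interval. A union of suffixes is a suffix, so each pair takes constant time. Binary search as above gives the bound. ∎

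## 5 Comparing to a Totally Ordered Tree

We now turn to $d_{MI}$, and show that one of the two total orders can be dropped entirely.

**Theorem 15.** *If $T$ is an ordered merge tree and $T'$ is any partially ordered merge tree, then $d_{MI}(T,T')$ can be computed in polynomial time.*

Fix $\delta$ and an arbitrary completion $T^*$ of $T'$. We first eliminate the second map.

**Lemma 16.** *There is a monotone $\delta$-interleaving if and only if there is a monotone $\delta$-good map $\alpha\colon T\to T'$.*

*Proof.* The first map of an interleaving is good. Conversely, $\alpha$ is also monotone as a map to $T^*$. Lemma 2 gives a map $\beta$ that preserves the orders of $T^*$, and hence those of $T'$. ∎

Next, we make the conditions on $\alpha$ local. Let $\ell_1<\dots<\ell_m$ be the leaves of $T$, and add dummy indices $0$ and $m+1$ of height $-\infty$. Indices $i<j$ are *neighbours at height $h$* if they are consecutive among the indices of height at most $h$.

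A *candidate* for $i$ is a point $y_i\in T'$ at height $f(\ell_i)+\delta$. The two dummies have one formal candidate each, lying before and after every layer, respectively. Candidates $y_i$ and $y_j$ are *compatible* if the following hold for every $h$ at which $i$ and $j$ are neighbours. We write $z_i=y_i|^{h+\delta}$ and $z_j=y_j|^{h+\delta}$.

- **(N1)** We have $z_i\le z_j$ in $T'$, with equality if $\lambda(\ell_i,\ell_j)\le h$.
- **(N2)** If $z_i=z_j$, then $\lambda(\ell_i,\ell_j)\le h+2\delta$.
- **(N3)** No point of the form $y^{2\delta}$ lies strictly between $z_i$ and $z_j$ in their layer of $T^*$.

For pairs that include a dummy, we require only (N3).

**Lemma 17.** *A choice of candidates is a monotone $\delta$-good map if and only if all pairs are compatible.*

*Proof.* Fix $h$ and list the leaves of height at most $h$ in order. Those below one point of the layer $h$ are consecutive. By transitivity, (N1) for all neighbours says exactly that $\alpha$ is well defined and monotone on this layer.

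Given this, the leaves with the same $z_i$ are consecutive. So (N2) says that $\alpha(x)=\alpha(x')$ implies $x^{2\delta}=x'^{2\delta}$ on this layer.

Finally, the points $z_i$ form the image of $\alpha$ at height $h+\delta$, listed in the order of $T^*$. So (N3) says that this image contains all points of the form $y^{2\delta}$ at that height. ∎

*Proof of Theorem 15.* Start with the interval $(0,m+1)$, and recursively split each interval at the index of a lowest leaf in its interior. This produces $2m+1$ intervals.

Every pair $(i,j)$ of neighbours is among them. Indeed, an interval that properly contains $(i,j)$ has $i$ or $j$ in its interior. All leaves strictly between $i$ and $j$ are higher than both. So that interval is not split strictly between $i$ and $j$.

For each interval $(i,j)$, bottom-up, we mark pairs of candidates. If $j=i+1$, we mark all compatible pairs. If the interval is split at $k$, we mark a compatible pair $(y_i,y_j)$ when $(y_i,y_k)$ and $(y_k,y_j)$ are marked for some $y_k$. By Lemmas 16 and 17, a monotone $\delta$-interleaving exists if and only if the dummy pair is marked.

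Conditions (N1)–(N3) change only when $h$ passes an input height shifted by $0$, $\pm\delta$ or $\pm2\delta$. Compatibility can therefore be tested in polynomial time.

The procedure only compares numbers of this form. Its outcome is thus constant between consecutive values $|h-h'|/q$, where $h$ and $h'$ are input heights and $q\in\{1,2,3,4\}$. We test one $\delta$ in each gap, including the unbounded one, and return the lower end of the first feasible gap. ∎

## 6 Hardness

### 6.1 The completion distance

The first reduction below follows that of Agarwal et al. [1].

**Theorem 18.** *Computing $d_C$ is NP-hard when all layers are antichains. Deciding whether $d_C=0$ is W[2]-hard parameterised by the width of one tree, even when the other is totally ordered.*

*Proof.* Take an instance $a_1,\dots,a_{3m}$ of 3-Partition with sum $mB$ and $B/4<a_i<B/2$, written in unary [9]. The tree $T$ has a vertex at height 6 with children $p_i$ at height 4, and $p_i$ has $a_i$ leaves at height 0. The tree $T'$ has a vertex at height 7 with $m$ children $q_j$ at height 5, each with $B$ leaves at height 0.

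Given a solution, order the leaves of $T$ group by group. Map group $j$ bijectively and in order to the points at height 1 below $q_j$. For distinct leaves, $(\lambda,\lambda')$ is $(4,5)$, $(6,5)$ or $(6,7)$. So this map is monotone and 1-good, and $d_C\le1$.

Conversely, by (G1) a 1-good map is injective on leaves. It is therefore a bijection onto the $mB$ points at height 1. Again by (G1), it maps all leaves of $p_i$ below a single $q_j$. This gives a solution.

For the second claim, consider deciding whether a binary word can be obtained by shuffling $w$ given words. This is W[2]-hard in $w$ [4]. Represent the two letters by leaf edges of lengths 1 and 2, hanging from a vertex at height 0. Let $T'$ spell the target word. Let $T$ contain all letters of the $w$ words, with order relations only within each word. Then $T$ has width at most $w$. A monotone 0-interleaving is an isomorphism of ordered trees, so $d_C=0$ exactly if the target is a shuffle. ∎

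A class of finite partial orders is *hereditary* if it is closed under induced suborders. A hereditary class of unbounded width contains all antichains. Theorems 9 and 18 thus give a dichotomy.

**Corollary 19.** *Let $\mathcal C$ be a hereditary class. For trees whose layers belong to $\mathcal C$, computing $d_C$ takes polynomial time if $\mathcal C$ has bounded width, and is NP-hard otherwise.*

### 6.2 The monotone interleaving distance

For $d_{MI}$, bounded width does not help, and neither does a bound on the number of incomparable points.

**Theorem 20.** *It is NP-hard to distinguish $d_{MI}\le1$ from $d_{MI}\ge2$ under either of the following restrictions on both trees.*

*(a) Every layer is totally ordered after deleting at most one point.*

*(b) Every point is incomparable to at most 11 points of its layer.*

Both reductions use the same gadgets. Each tree has a vertex at height 0, from which hang paths called *spines*. There are $K$ *tests*, and the $k$-th test has level $g=-10k$. A test adds leaf edges of two kinds:

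- *probes* in $T$, attached to a spine at height $g$ and ending at height $g-4$;
- *sockets* in $T'$, attached to a spine at height $g-1$ and ending at height $g-3$.

The attachment points belong to the spines. A spine carries at most one probe per test. Call a spine *long* if it reaches below $h_0=-10K-10$. Only long spines carry probes or sockets.

**Lemma 21.** *Let $(\alpha,\beta)$ be a $\delta$-interleaving with $\delta<2$. For a long spine $s$ of $T$, let $s'$ be the spine that contains the image of its point at height $h_0$. Distinct long spines give distinct spines $s'$. The tip of each probe on $s$ is mapped to a socket of the same test on $s'$.*

*Proof.* Points with the same image have the same ancestor $2\delta$ higher, which gives the first claim. Let $p$ be the tip of a probe, and let $q$ be the point of $s$ at the same height. They meet 4 units higher, so $\alpha(p)\ne\alpha(q)$. Both images have height $g-4+\delta$ and descend from the point of $s'$ at height $g+\delta$. Since $\alpha(q)$ lies on $s'$, the point $\alpha(p)$ lies on a socket of this test on $s'$. ∎

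Conversely, consider a matching between the spines of $T$ and $T'$. Suppose that matched lengths differ by at most 1, and that unmatched spines have length at most 1. Suppose also that every probe has chosen a socket of its test on the matched spine. We define 1-shift maps as follows.

- Both maps send spines to their partners, and send points at height at least $-1$ to the root edge.
- Under $\alpha$, a probe has the same image as its spine down to height $g-2$. The rest of the probe is mapped to its chosen socket.
- Under $\beta$, a chosen socket is mapped to its probe. Any other socket has the same image as its spine.

**Lemma 22.** *These maps form a 1-interleaving. The image of $\beta$ contains no probe point below height $g-2$.*

*Proof.* The interleaving conditions are immediate on spines. Under $\beta\circ\alpha$, a probe point below $g-2$ returns to its probe two units higher. Any other probe point returns to its spine at height at least $g$. Under $\beta$, a socket point goes to height at least $g-2$. So $\alpha$ returns it to its own spine, at height at least $g-1$. ∎

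*Proof of Theorem 20(a).* We reduce from Monotone 3-SAT [10]. Each clause has three literals, possibly repeated, which are all positive or all negative. We index them by $t\in\{-1,0,1\}$.

*Construction.* Each tree has one *block* of spines for every positive clause, then one for every variable, and then one for every negative clause. A block has spines numbered $j=-(D-1),\dots,D-1$, where $D=10K+12$. Spine $j$ has length $D-|j|$.

There is one test for each pair $(C,t)$ of a clause and an index. It has a probe on spine 0 of block $C$, and sockets on spines $-1,0,1$ of block $C$.

Start with the total orders that list the blocks as above, the spines by number, and each probe or socket directly after its spine. In test $(C,t)$, call the probe points below $g-2$ and the points of the socket on spine $t$ *exceptional*. Let $x$ be the variable of literal $t$. We delete all relations between an exceptional point and other points, apart from the following.

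- If $C$ is positive, the probe keeps its relations to points at or after spine 0 of block $x$. The socket keeps those to points at or after spine 1 of block $x$.
- If $C$ is negative, both keep their relations to points at or before spine 0 of block $x$.

Each layer has at most one exceptional point, and remains a partial order. A relation that is deleted between two points is also deleted between their descendants. So the orders are consistent.

*From interleavings to assignments.* Take a monotone $\delta$-interleaving with $\delta<2$. Set $x$ to true if and only if spine 0 of its block is mapped to a spine at or after spine 1 of that block.

By Lemma 21, spine 0 of a clause $C$ is mapped to some spine $t\in\{-1,0,1\}$ of block $C$. In test $(C,t)$, the probe tip is then mapped to the exceptional socket. The tip is comparable to spine 0 of block $x$, and $\alpha$ preserves this relation. Hence $x$ is true if $C$ is positive, and false if $C$ is negative. So $C$ is satisfied.

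*From assignments to interleavings.* Give each clause block the index $t$ of a true literal. Give each variable block the index 1 if the variable is true, and 0 otherwise. In a block with index $t$, match spine $j$ of $T$ to spine $j+t$ of $T'$. The maps of Lemma 22 preserve the initial total orders.

The image of $\beta$ has no exceptional point, so $\beta$ is monotone. The map $\alpha$ reaches an exceptional point only from an exceptional probe point, and only in the test of a chosen true literal. By the choice of indices, it sends the relations that this probe keeps to relations that the socket keeps. So $\alpha$ is monotone too. ∎

*Proof of Theorem 20(b).* We reduce from 3-Colouring [9] of a graph on the vertices $1,\dots,N$.

*Construction.* In both trees, block $i$ has three long spines, one per colour. All spines have the same length. There is one test for each edge $\{a,b\}$ with $a<b$ and each colour $t$. It has a probe on the first spine of each block $a,\dots,b$. Every spine of these blocks in $T'$ gets a *left* and a *right* socket, with two exceptions. Spine $t$ of block $a$ has no left socket, and spine $t$ of block $b$ has no right socket.

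Points in different blocks are ordered by block, and distinct points in the same block are incomparable. In addition, we make the right sockets of block $i$ incomparable to the left sockets of block $i+1$. Only relations between adjacent blocks are removed, so the orders are transitive. They are consistent as before. Each point is incomparable to at most $8+3=11$ others.

*From interleavings to colourings.* Take a monotone $\delta$-interleaving with $\delta<2$. By Lemma 21 and monotonicity, the $N$ first spines are mapped to a strictly increasing sequence of spines. So the first spine of block $i$ is mapped into block $i$, where it selects a colour.

Suppose that both ends of an edge $\{a,b\}$ get colour $t$. In the corresponding test, the probe of block $a$ uses a right socket and the probe of block $b$ uses a left socket. Hence some probe uses a right socket while the next probe uses a left socket. Their tips are comparable but their images are not, a contradiction.

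*From colourings to interleavings.* Match the first spine of each block to the spine of its colour, and match the other two spines within the block. In the test for $\{a,b\}$ and $t$, let all probes choose left sockets if $a$ does not have colour $t$. Otherwise $b$ does not have colour $t$, and all probes choose right sockets. The maps of Lemma 22 preserve blocks, and $\alpha$ never uses both kinds of socket in one layer. So both maps are monotone. ∎

## 7 Concluding Remarks

We extended the polynomial-time algorithm for the monotone interleaving distance to partial orders in two ways. When missing relations are unknown, bounded width is the exact condition for tractability among hereditary classes, unless P = NP. When they are absent, one totally ordered tree suffices, while a single exceptional point per layer in both trees makes the problem NP-hard.

Our results do not speed up the totally ordered case. Apart from Proposition 14, we have not tried to keep the exponents small.

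Two cases remain open. First, Theorem 9 compares an arbitrary binary tree to a tree of bounded width, but we do not know the complexity of $d_C$ for two arbitrary binary trees. Second, we do not have a full hereditary dichotomy for $d_{MI}$. The reductions of Theorem 20 use relations that disappear further down a branch. If strict relations must be inherited by descendants, a bound on the number of incomparable points might make $d_{MI}$ tractable.
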